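\documentclass[11pt]{amsart}
\usepackage{amssymb,amsthm}
\usepackage{hyperref}
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{fact}[theorem]{Fact}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\DeclareMathOperator{\cf}{cf}
\DeclareMathOperator{\cof}{cof}
\DeclareMathOperator{\ot}{ot}
\DeclareMathOperator{\tr}{tr}
\newcommand{\seq}[2]{\langle #1 : #2\rangle}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\newcommand{\rest}{\upharpoonright}
\newcommand{\concat}{{}^\smallfrown}
\newcommand{\trl}{\trianglelefteq}
\newcommand{\bP}{\mathbb P}
\newcommand{\bQ}{\mathbb Q}
\newcommand{\bR}{\mathbb R}
\newcommand{\bV}{\mathbf V}
\newcommand{\bG}{\mathbf G}
\newcommand{\bH}{\mathbf H}
\newcommand{\Sacks}{\mathbb Q^{\rm Sacks}_\kappa}
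\newcommand{\Silver}{\mathbb Q^{\rm Silver}_\kappa}

\begin{document}
\title[Diamonds from Closed Forcing]{Diamonds from Closed Forcing and a Short Proof of Iterability}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $\kappa=\kappa^{<\kappa}$ be uncountable. We prove by a short counting
argument that every $(<\kappa)$-closed forcing that adds a subset of $\kappa$
adds a diamond sequence. This gives a simple proof of the theorem of
Mildenberger and Shelah that $(\leq\kappa)$-support iterations of
$\kappa$-Sacks forcing are $\kappa$-proper and preserve $\kappa^+$. We also
recover their diamonds on prescribed stationary sets.
\end{abstract}
\maketitle

\section{Introduction}

Silver forcing and Sacks forcing were lifted to uncountable regular cardinals
$\kappa$ by Baumgartner \cite{Ba76} and Kanamori \cite{Ka}. When
$\kappa^{<\kappa}=\kappa$, a single such forcing preserves $\kappa^+$ by
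fusion. In a product or an iteration, one step of a fusion may face $\kappa$
many possible initial segments of the generic object. Both authors used
$\diamondsuit_\kappa$ to select one of them, and Kanamori asked whether this
hypothesis can be dropped.

He showed that it can if $\kappa$ is strongly inaccessible. At successor
cardinals $\kappa=\kappa^{<\kappa}\geq\aleph_2$ the hypothesis is always true,
by Shelah \cite{Sh922}. Mildenberger and Shelah weakened it in \cite{MS21} and
removed it in \cite{MS}, where they proved that the first iterand forces
$\diamondsuit_\kappa$. They use several names for diamonds, which rest on club
guessing or on the approachability ideal.

Here we give a proof that needs neither of these tools and does not look at the
shape of the conditions.

\begin{theorem}\label{main}
Assume $\kappa^{<\kappa}=\kappa\geq\aleph_1$. If $\bQ$ is $(<\kappa)$-closed
and adds a new subset of $\kappa$, then $\bQ\Vdash\diamondsuit_\kappa$.
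\end{theorem}

The theorem covers the $\kappa$-versions of Sacks, Silver, Miller and Laver
forcing, and their $W$-variants from \cite{MS}. As in \cite{MS}, the diamond is
fed into Kanamori's iteration theorem, which we quote in the form recalled in
\cite[Theorem 1.4]{MS}.

\begin{theorem}[Kanamori \cite{Ka}]\label{kanamori}
Assume $\kappa^{<\kappa}=\kappa\geq\aleph_1$ and $\diamondsuit_\kappa$. Then
every $(\leq\kappa)$-support iteration of $\Sacks$ is $\kappa$-proper and
preserves $\kappa^+$.
\end{theorem}

The outcome is the main theorem of \cite{MS}.

\begin{corollary}[Mildenberger and Shelah]\label{iteration}
Assume $\kappa^{<\kappa}=\kappa\geq\aleph_1$. Then every
$(\leq\kappa)$-support iteration of $\Sacks$, of any length, is
$\kappa$-proper and preserves $\kappa^+$.
\end{corollary}

The closest earlier argument is that of \cite[Section 6]{MS}. From there we
take the idea of building a binary tree of conditions and diagonalising, in the
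manner of Bernstein, against pairs of tree embeddings. In \cite{MS} the
diagonalisation is done for each height $\delta$ separately, so all branches of
the tree must be steered to one height. This is the purpose of the approachable
set and the chain of elementary submodels in that proof. Our observation is
that, unless $\kappa$ is strongly inaccessible, one diagonalisation can treat
all heights together. The branches may then end at different heights, and
nothing has to be steered. If $\kappa$ is strongly inaccessible, we cut the
same tree at a closure point. We use neither \cite{Sh922} nor Kanamori's
argument for inaccessibles. We believe the case $\kappa=\aleph_1$ of
Theorem~\ref{main} to be folklore and claim no priority for it.

Mildenberger and Shelah also force diamonds on given stationary sets. This is
not needed for Corollary~\ref{iteration}, but we reprove these refinements as
well.

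\begin{theorem}\label{stationary}
Let $\kappa$ and $\bQ$ be as in Theorem~\ref{main} and let $S\subseteq\kappa$
be stationary. Then $\bQ\Vdash\diamondsuit_\kappa(S)$ in each of the following
cases.
\begin{enumerate}
\item $\kappa$ is strongly inaccessible.
\item $2^{<\sigma}<2^\sigma=\kappa$, $S\subseteq\kappa\cap\cof(\cf(\sigma))$
and $S\in\check I[\kappa]$.
\item $\kappa$ is a limit cardinal and $\bQ$ is $\Sacks$ or $\Silver$.
\end{enumerate}
\end{theorem}

Part (2) extends \cite[Theorem 1.3]{MS} from tree forcings to closed forcings,
and part (3) contains \cite[Theorems 1.1 and 1.2]{MS}. Our numbered references
and comparisons concern the version of \cite{MS} from April 2025. The abstract
of a revision from February 2026 states the diamond theorem for Sacks forcing
at cardinals that are not strongly inaccessible.

\subsection*{Organisation of the paper}
Section~\ref{S2} fixes notation. Theorem~\ref{main} is proved in
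Section~\ref{S3} and Corollary~\ref{iteration} in Section~\ref{S4}.
Section~\ref{S5}, on which these proofs do not depend, is devoted to
Theorem~\ref{stationary}.

\section{Background}\label{S2}

Throughout, $\kappa=\kappa^{<\kappa}\geq\aleph_1$. In particular $\kappa$ is
regular. The letter $\chi$ denotes a sufficiently large regular cardinal.

\subsection{Combinatorics}
The length of a sequence $s$ is $\lg(s)$, and $s\trl t$ says that $s$ is an
initial segment of $t$. The set of ordinals below $\kappa$ of cofinality $\mu$
is $\kappa\cap\cof(\mu)$.

\begin{definition}
A \emph{$\diamondsuit_\kappa(S)$-sequence} is a sequence
$\seq{d_\delta}{\delta\in S}$ with $d_\delta\in{}^\delta2$ such that for every
$x\in{}^\kappa2$ and every club $C\subseteq\kappa$, some $\delta\in S\cap C$
satisfies $d_\delta=x\rest\delta$. The principle $\diamondsuit_\kappa(S)$
asserts that such a sequence exists. We omit $S$ if $S=\kappa$.
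\end{definition}

Whenever one of our definitions of $d_\delta$ fails to produce an element of
${}^\delta2$, we let $d_\delta$ be constantly $0$.

\subsection{Forcing and Properness}
We write $q\geq p$ if $q$ is stronger than $p$. A forcing is
\emph{$(<\kappa)$-closed} if increasing sequences of length $<\kappa$ have
upper bounds. Such a forcing adds no sequences of length $<\kappa$ of ground
model sets, and so it preserves $\kappa^{<\kappa}=\kappa$.

\begin{definition}
A model $N\prec(H(\chi),\in)$ is \emph{suitable} if $|N|=\kappa$, $\kappa\in N$
and ${}^{\kappa>}N\subseteq N$. A condition in $\bQ\in N$ is
\emph{$N$-generic} if it forces that the generic filter meets $D\cap N$ for
every dense $D\in N$. The forcing $\bQ$ is \emph{$\kappa$-proper} if for all
large $\chi$ there is a parameter $w\in H(\chi)$ such that, for every suitable
$N$ containing $w$ and $\bQ$, every $p\in\bQ\cap N$ has an $N$-generic
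strengthening.
\end{definition}

As for ordinary properness, it is equivalent to ask this for the suitable
models in some club, and a condition is $N$-generic iff it forces that $N[\bG]$
and $N$ contain the same ordinals. Suitable models include $\kappa$. Hence in a
$\kappa$-proper extension every set of at most $\kappa$ ordinals is covered by
a ground model set of size $\kappa$, and $\kappa^+$ is preserved.

\subsection{Tree Forcing}
\begin{definition}
A condition in $\Sacks$ is a non-empty set $p\subseteq{}^{\kappa>}2$, closed
under initial segments and under increasing unions of length $<\kappa$, with
two further properties. Here $t$ \emph{splits} in $p$ if
$t\concat\la0\ra,t\concat\la1\ra\in p$.
\begin{enumerate}
\item Every node of $p$ has an extension that splits in $p$.
\item An increasing union of fewer than $\kappa$ splitting nodes splits in $p$.
\end{enumerate}
Stronger conditions are subtrees. The forcing $\Silver$ consists of the
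conditions of the form $\{t\in{}^{\kappa>}2:t\cup f\text{ is a function}\}$,
where $f\colon\kappa\setminus E\to2$ and $E$ is a club.
\end{definition}

The \emph{trunk} $\tr(p)$ is the least splitting node of $p$, and
$p^{\la t\ra}$ is the set of nodes of $p$ comparable with $t$. The union of the
trunks of the conditions in the generic filter is the \emph{generic branch}.
It is a new element of ${}^\kappa2$.

\begin{fact}[See \cite{Ka}]\label{closure}
In both forcings, the intersection of an increasing sequence
$\seq{p_i}{i<\gamma}$ of limit length $\gamma<\kappa$ is a condition. If the
trunks increase strictly, then its trunk is $\bigcup_{i<\gamma}\tr(p_i)$.
\end{fact}

For the second assertion, note that $\tr(p_j)$ splits in $p_i$ whenever
$j\geq i$. So the union of the trunks splits in every $p_i$.

\section{A Name for a Diamond}\label{S3}

\begin{definition}
Let $\lambda\leq\kappa$ be an infinite cardinal. A \emph{$\lambda$-pattern} is
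a family $\seq{(t_s,y_s)}{s\in{}^{\lambda>}2}$ with
$t_s,y_s\in{}^{\kappa>}2$ such that
\begin{enumerate}
\item[(a)] if $s\trl s'$, then $t_s\trl t_{s'}$ and $y_s\trl y_{s'}$,
\item[(b)] $t_{s\concat\la0\ra}$ and $t_{s\concat\la1\ra}$ are incomparable.
\end{enumerate}
For $b\in{}^\lambda2$ we put $t_b=\bigcup_{i<\lambda}t_{b\rest i}$ and
$y_b=\bigcup_{i<\lambda}y_{b\rest i}$. A function $F$ \emph{meets} the pattern
if $F(t_b)=y_b$ for some $b\in{}^\lambda2$.
\end{definition}

By (a) and (b), the map $b\mapsto t_b$ is one-to-one and $\lg(t_s)\geq\lg(s)$.
The next lemma is Bernstein's argument; compare \cite[Lemma 6.6]{MS}.

\begin{lemma}\label{bernstein}
Let $\lambda<\kappa$. Given at most $2^\lambda$ many $\lambda$-patterns, there
is a function $F\colon{}^{\kappa>}2\to{}^{\kappa>}2$ that meets all of them.
\end{lemma}

\begin{proof}
List the patterns in order type at most $2^\lambda$, and define one value of
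$F$ for each. When we reach a pattern, fewer than $2^\lambda$ values have been
defined. So $F(t_b)$ is still undefined for some $b\in{}^\lambda2$, and we set
$F(t_b)=y_b$. The remaining values are arbitrary.
\end{proof}

We now fix $F\colon{}^{\kappa>}2\to{}^{\kappa>}2$ in the ground model.

\smallskip
\noindent{\bf Case 1.} $\kappa$ is not strongly inaccessible.

Let $\sigma<\kappa$ be the least cardinal with $2^\sigma=\kappa$. Since
$\kappa$ is regular, $2^{<\sigma}<\kappa$. So there are at most
$\kappa^{2^{<\sigma}}=\kappa=2^\sigma$ many $\sigma$-patterns. Let $F$ meet
them all.

\smallskip
\noindent{\bf Case 2.} $\kappa$ is strongly inaccessible.

For a strong limit cardinal $\lambda<\kappa$, at most
$\lambda^\lambda=2^\lambda$ many $\lambda$-patterns have all their entries in
${}^{\lambda>}2$. In such a pattern every $t_b$ has length $\lambda$. For each
of these $\lambda$, let $F\rest{}^\lambda2$ meet all such patterns.

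\begin{lemma}\label{tree}
Let $\bQ$ be $(<\kappa)$-closed, and let $p\in\bQ$ force that
$\dot\eta\in{}^\kappa2\setminus\bV$, that $\dot x\in{}^\kappa2$ and that
$\dot C$ is a club in $\kappa$. Then there are a $\kappa$-pattern
$\seq{(t_s,y_s)}{s\in{}^{\kappa>}2}$, conditions $p_s\geq p$ and ordinals
$\delta_s<\kappa$ with
\begin{equation}\label{decide}
p_s\Vdash\delta_s\in\dot C\ \wedge\ \dot\eta\rest\delta_s=t_s\ \wedge\
\dot x\rest\delta_s=y_s.
\end{equation}
Moreover the pattern is continuous: if $\lg(s)$ is a limit, then
$t_s=\bigcup_{i<\lg(s)}t_{s\rest i}$ and $y_s=\bigcup_{i<\lg(s)}y_{s\rest i}$.
\end{lemma}

\begin{proof}
By closure, for any $\alpha<\kappa$, any condition above $p$ can be
strengthened to decide an element $\delta>\alpha$ of $\dot C$ together with
$\dot\eta\rest\delta$ and $\dot x\rest\delta$. This gives $p_{\la\ra}$. We
continue by induction on $\lg(s)$, with conditions increasing along branches.

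Let $p_s$ be given. Since $\dot\eta$ is new, $p_s$ leaves some
$\dot\eta(\alpha)$ undecided, and necessarily $\alpha\geq\delta_s$. For
$j=0,1$ choose $p_{s\concat\la j\ra}\geq p_s$ that forces $\dot\eta(\alpha)=j$
and satisfies \eqref{decide} with some $\delta_{s\concat\la j\ra}>\alpha$.

If $\lg(s)$ is a limit, let $p_s$ be an upper bound of the $p_{s\rest i}$,
$i<\lg(s)$, and obtain $\delta_s$, $t_s$, $y_s$ by taking unions. Then
\eqref{decide} holds because $\dot C$ is forced to be closed.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}]
Let $\dot\eta$ be a name for a new element of ${}^\kappa2$, and put
\begin{equation}\label{name}
\dot d_\delta=F(\dot\eta\rest\delta).
\end{equation}
Suppose that $p$ forces that $\dot x\in{}^\kappa2$ and that $\dot C$ is a club,
and apply Lemma~\ref{tree}. In Case~1 let $\lambda=\sigma$. In Case~2 let
$\lambda<\kappa$ be a strong limit cardinal such that $\delta_s<\lambda$ for
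all $s\in{}^{\lambda>}2$; by inaccessibility there are club many such
$\lambda$.

In either case $F$ meets the $\lambda$-pattern
$\seq{(t_s,y_s)}{s\in{}^{\lambda>}2}$. Take $b\in{}^\lambda2$ with
$F(t_b)=y_b$. By continuity, \eqref{decide} applies to $t_b$ and $y_b$. So
$p_b\geq p$ forces
\[
\delta_b\in\dot C\quad\text{and}\quad
\dot d_{\delta_b}=F(t_b)=y_b=\dot x\rest\delta_b.\qedhere
\]
\end{proof}

\section{Iterability}\label{S4}

The passage to iterations follows \cite[Section 3]{MS}. It uses the well-known
fact that a single Sacks forcing needs no diamond. We include a proof.

\begin{lemma}\label{onestep}
$\Sacks$ is $\kappa$-proper.
\end{lemma}

\begin{proof}
Let $N$ be suitable, let $p\in N$ be a condition, and let
$\seq{D_\alpha}{\alpha<\kappa}$ list the dense sets in $N$. We choose
$p_s\in N$ for $s\in{}^{\kappa>}2$. Start with $p_{\la\ra}=p$. Let
$p_{s\concat\la j\ra}\in D_{\lg(s)}\cap N$ be a strengthening of $p_s$ whose
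trunk extends $\tr(p_s)\concat\la j\ra$. At limits take intersections, which
lie in $N$ since ${}^{\kappa>}N\subseteq N$.

Let $q$ consist of the initial segments of the nodes $\tr(p_s)$. These trunks
are exactly the splitting nodes of $q$, and $s\mapsto\tr(p_s)$ is continuous by
Fact~\ref{closure}. Hence $q$ is a condition, and $q\geq p$. Let $r\geq q$ and
$\alpha<\kappa$. Some splitting node $t$ of $r$ lies above a chain of splitting
nodes of order type $\alpha+1$. Then $t=\tr(p_s)$ with $\lg(s)>\alpha$, and
$r^{\la t\ra}\geq p_s\geq p_{s\rest(\alpha+1)}\in D_\alpha\cap N$. Thus $q$ is
$N$-generic.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{iteration}]
Factor the iteration as $\Sacks*\dot\bR$, and let $\bG$ be generic for the
first factor. By Lemma~\ref{onestep}, every set of at most $\kappa$ ordinals in
$\bV[\bG]$ is covered by a set of size $\kappa$ in $\bV$. Under this covering
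condition, the tail of a $(\leq\kappa)$-support iteration is equivalent to the
$(\leq\kappa)$-support iteration of the remaining iterands, computed in
$\bV[\bG]$; see \cite[Section 5]{Ba83}. In $\bV[\bG]$ we have
$\kappa^{<\kappa}=\kappa$ and, by Theorem~\ref{main}, $\diamondsuit_\kappa$. So
$\bR$ is $\kappa$-proper there by Theorem~\ref{kanamori}.

It remains to compose the two steps. Let $N$ be suitable and contain the
forcing, a condition $(p,\dot r)$, and a name for a parameter witnessing that
$\dot\bR$ is $\kappa$-proper. In $\bV[\bG]$, any sequence of fewer than
$\kappa$ names from $N$ belongs to $\bV$ and hence to $N$. Therefore $N[\bG]$
is suitable in $\bV[\bG]$. Choose an $N$-generic $q\geq p$ and a name
$\dot r'$ for an $N[\bG]$-generic strengthening of $\dot r$. If $\bG*\bH$ is a
generic filter containing $(q,\dot r')$, then $N[\bG][\bH]$, $N[\bG]$ and $N$
contain the same ordinals. So $(q,\dot r')$ is $N$-generic. The iteration is
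thus $\kappa$-proper, and in particular it preserves $\kappa^+$.
\end{proof}

\begin{remark}
Of the first iterand we used only that it is $(<\kappa)$-closed and
$\kappa$-proper and adds a subset of $\kappa$. So the same argument removes
$\diamondsuit_\kappa$ from the analogues of Theorem~\ref{kanamori} for the
other tree forcings considered in \cite{MS21,MS}.
\end{remark}

\section{Diamonds on a Given Stationary Set}\label{S5}

We prove Theorem~\ref{stationary}. Part (1) is already done: in Case~2 of the
proof of Theorem~\ref{main} we may choose $\lambda\in S$, and then
$\delta_b=\lambda$.

\subsection{The Case of an Approachable Set}
If $S\in\check I[\kappa]$, then by definition there are a sequence
$\bar a=\seq{a_\alpha}{\alpha<\kappa}$ and a club $E$ such that each
$\delta\in S\cap E$ has a cofinal subset of order type $\cf(\delta)$ whose
proper initial segments all belong to $\{a_\alpha:\alpha<\delta\}$.

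\begin{proof}[Proof of Theorem~\ref{stationary}(2)]
We are in Case~1, with the same $\sigma$, and we keep the name \eqref{name}.
Given $p,\dot x,\dot C$, apply Lemma~\ref{tree}. Let
$\seq{\sigma_i}{i<\cf(\sigma)}$ be an increasing sequence of non-zero ordinals
cofinal in $\sigma$. Take $N\prec H(\chi)$ containing this sequence, the
pattern, $\bar a$ and $E$, such that $\delta=N\cap\kappa\in S$. Then
$\delta\in E$, so there is an increasing sequence
$\seq{\gamma_i}{i<\cf(\sigma)}$, cofinal in $\delta$, whose proper initial
segments are in $N$. Put
\[
A=\bigcup_{i<\cf(\sigma)}[\gamma_i,\gamma_i+\sigma_i).
\]
This set is cofinal in $\delta$. Its proper initial segments lie in $N$ and
have size $<\sigma$, and its order type is $\sigma$. Let
$\seq{\alpha_j}{j<\sigma}$ be its increasing enumeration.

For $j<\sigma$ and $u\in{}^j2$, define $\hat u\in{}^{\alpha_j}2$ by
$\hat u(\alpha_k)=u(k)$ for $k<j$, with all other values $0$. The set of
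sequences in ${}^{\alpha_j}2$ that vanish outside $A$ is an element of $N$ of
size $<\kappa$, hence a subset of $N$. So $\hat u\in N$, and
$\alpha_j\leq\delta_{\hat u}<\delta$.

The function $F$ meets the $\sigma$-pattern
$\seq{(t_{\hat u},y_{\hat u})}{u\in{}^{\sigma>}2}$, say at $b\in{}^\sigma2$.
For $s=\bigcup_{j<\sigma}\widehat{b\rest j}$, continuity gives
$\delta_s=\delta$ and $F(t_s)=y_s$. Hence $p_s$ forces $\delta\in\dot C$ and
$\dot d_\delta=\dot x\rest\delta$.
\end{proof}

\subsection{The Case of a Regular Limit Cardinal}
Now $\kappa$ is a limit cardinal, so $\aleph_\kappa=\kappa$. The forcing $\bQ$
is $\Sacks$ or $\Silver$, and $\dot\eta$ names the generic branch. Following
\cite[Sections 3 and 4]{MS}, we write the $\beta$-th bit of a sequence at
places of cofinality $\aleph_{\beta+1}$. To read it back from
$t\in{}^\gamma2$, let $R(t)$ be the binary sequence with domain
$\{\beta:\aleph_{\beta+1}<\cf(\gamma)\}$ such that
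\[
R(t)(\beta)=1\iff
\{\alpha<\gamma:\cf(\alpha)=\aleph_{\beta+1},\ t(\alpha)=1\}
\text{ is stationary in }\gamma.
\]

\begin{lemma}\label{write}
Let $p$ force that $\dot x,\dot z\in{}^\kappa2$ and that $\dot C$ is a club.
There are an increasing sequence $\seq{q_\gamma}{\gamma<\kappa}$ with $q_0=p$
and a club $E$ such that for $\gamma\in E$, the condition $q_\gamma$ decides
$\dot x\rest\gamma$ and forces $\gamma\in\dot C$ and
$R(\dot\eta\rest\gamma)\trl\dot z$.
\end{lemma}

\begin{proof}
At limits take intersections. Let $q_{\alpha+1}\geq q_\alpha$ have a longer
trunk and decide $\dot x(\alpha)$, $\dot z(\alpha)$ and
$\min(\dot C\setminus\alpha)$. If $\lg(\tr(q_\alpha))=\alpha$ and
$\cf(\alpha)=\aleph_{\beta+1}$, then $\beta<\alpha$, so $q_\alpha$ gives
$\dot z(\beta)$ a value $j$. In this case we also require that
$\tr(q_{\alpha+1})$ extend $\tr(q_\alpha)\concat\la j\ra$.

Let $D$ be the club of limit ordinals $\gamma$ such that for all
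$\alpha<\gamma$, both $\lg(\tr(q_\alpha))$ and the value given to
$\min(\dot C\setminus\alpha)$ are below $\gamma$. For $\gamma\in D$, the
condition $q_\gamma$ decides $\dot x\rest\gamma$, forces $\gamma\in\dot C$, and
has a trunk of length $\gamma$ by Fact~\ref{closure}. Let $E$ be the set of
limit points of $D$ below $\kappa$. If $\gamma\in E$ and
$\aleph_{\beta+1}<\cf(\gamma)$, then $D\cap\gamma$ is a club in $\gamma$ and
$\gamma\cap\cof(\aleph_{\beta+1})$ is stationary in $\gamma$. For all $\alpha$
in their intersection, $q_\gamma$ forces $\dot\eta(\alpha)=\dot z(\beta)$. So
it forces $R(\dot\eta\rest\gamma)(\beta)=\dot z(\beta)$.
\end{proof}

To use this lemma we must guess points of $E$ of large cofinality. We prove
the guessing statement that we need, which is weaker than the one quoted in
\cite[Section 4]{MS}. The method, dropping into clubs and filling in ladders,
is Shelah's; see \cite[Chapter III]{ShG} and \cite[Section 2]{ES}.

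Fix an infinite cardinal $\theta<\kappa$. For a limit ordinal $\delta$, call
$A\subseteq\delta+1$ \emph{rich} (for $\delta$) if $\delta\in A$ and
\begin{itemize}
\item $\sup\{\cf(\gamma):\gamma\in A\}=\delta$, in case $\cf(\delta)>\omega$,
\item $\sup\{\gamma\in A:\cf(\gamma)>\theta\}=\delta$, in case
$\cf(\delta)=\omega$.
\end{itemize}

\begin{lemma}\label{guess}
Let $S\subseteq\kappa$ be a stationary set of limit cardinals above $\theta$.
There is a sequence $\seq{A_\delta}{\delta\in S}$ such that for every club
$E\subseteq\kappa$ there is $\delta\in S$ for which $A_\delta$ is rich and
included in $E$.
\end{lemma}

\begin{proof}
Suppose not. Fix cofinal maps $e_\gamma\colon\cf(\gamma)\to\gamma$ for limit
ordinals $\gamma<\kappa$. We choose clubs $E_\zeta$ by induction on
$\zeta<\kappa$. Let $X^\zeta_\delta$ be the closure of $\{\delta\}$ under the
partial maps
\[
\gamma\mapsto\sup(E_\xi\cap\gamma)\quad\text{and}\quad
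\gamma\mapsto e_\gamma(\xi)\qquad(\xi<\zeta),
\]
and let $A^\zeta_\delta=X^\zeta_\delta\cap\bigcap_{\xi<\zeta}E_\xi$. Let
$E_\zeta$ be a club for which $\seq{A^\zeta_\delta}{\delta\in S}$ fails. The
sets $X^\zeta_\delta$ increase continuously with $\zeta$, and
$|X^\zeta_\delta|\leq|\zeta|+\aleph_0$.

Let $D$ be the diagonal intersection of the $E_\zeta$. Fix $\delta\in S\cap D$
with $\ot(D\cap\delta)=\delta$, and drop the index $\delta$. For each
$\zeta<\delta$ we have $\delta\in A^\zeta$, and unboundedly many points of
$D\cap\delta$ have cofinality $>\zeta$. We make two observations.

\smallskip
$(*)_1$ \emph{If $\alpha\in D\cap\delta$ and $\cf(\alpha)>\zeta>0$, then
$\gamma=\min(X^\zeta\setminus\alpha)$ lies in $A^\zeta$ and
$\cf(\gamma)>\zeta$.}

We have $\alpha\in E_\xi$ for all $\xi<\zeta$, so we may assume
$\gamma>\alpha$. For $\xi<\zeta$, the ordinal $\sup(E_\xi\cap\gamma)$ lies in
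$X^\zeta\setminus\alpha$ and hence equals $\gamma$. Thus $\gamma$ is a limit
ordinal in $E_\xi$. If $\cf(\gamma)\leq\zeta$, then $X^\zeta$ includes the
range of $e_\gamma$, contrary to the minimality of $\gamma$.

\smallskip
$(*)_2$ \emph{For unboundedly many $\zeta<\delta$, the set $A^\zeta$ is not
rich.}

Otherwise there is an infinite cardinal $\rho<\delta$ such that $A^\zeta$ is
rich whenever $\rho<\zeta<\rho^+$. For these $\zeta$ pick
$\gamma_\zeta\in A^\zeta\setminus E_\zeta$. The $\gamma_\zeta$ are distinct,
since $\gamma_{\zeta'}\in E_\zeta$ for $\zeta'>\zeta$. For limit $\zeta$ we
have $\gamma_\zeta\in X^\xi$ for some $\xi<\zeta$. By Fodor's lemma, a single
$X^\xi$ with $\xi<\rho^+$ contains $\rho^+$ of them, although
$|X^\xi|\leq\rho$.

\smallskip
If $\cf(\delta)=\omega$, then $(*)_1$ shows that $A^\zeta$ is rich whenever
$\theta\leq\zeta<\delta$, contradicting $(*)_2$. So let $\cf(\delta)>\omega$.
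By $(*)_2$ there are $0<\zeta_0<\zeta_1<\dots<\delta$ such that all members of
$A^{\zeta_n}$ have cofinality at most $\zeta_{n+1}$. Pick
$\alpha\in D\cap\delta$ with $\cf(\alpha)>\sup_n\zeta_n$, and let
$\beta_n=\min(X^{\zeta_n}\setminus\alpha)$. The sequence of the $\beta_n$ is
non-increasing. By $(*)_1$ we have $\zeta_n<\cf(\beta_n)\leq\zeta_{n+1}$, so
its terms are distinct. This is impossible.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{stationary}(3)]
By part (1) we may assume that $2^\sigma=\kappa$ for some $\sigma<\kappa$. Fix
a surjection $h\colon{}^\sigma2\to{}^{\kappa>}2$ and let
$\theta=\aleph_\sigma$. Intersecting $S$ with a club, we may assume that
$\theta<\delta=\aleph_\delta$ for $\delta\in S$. Take
$\seq{A_\delta}{\delta\in S}$ from Lemma~\ref{guess}. Only those $\delta$ for
which $A_\delta$ is rich will matter. If $\cf(\delta)>\omega$, put
\[
\dot d_\delta=\bigcup_{\gamma\in A_\delta}R(\dot\eta\rest\gamma).
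\]
If $\cf(\delta)=\omega$, fix an increasing sequence
$\seq{\gamma_{\delta,n}}{n<\omega}$, cofinal in $\delta$, of points of
$A_\delta$ of cofinality $>\theta$, and put
\[
\dot d_\delta=\bigcup_{n<\omega}
h\bigl(R(\dot\eta\rest\gamma_{\delta,n})\rest\sigma\bigr).
\]

Let $p$ force that $\dot x\in{}^\kappa2$ and that $\dot C$ is a club. Take
$\seq{q_\gamma}{\gamma<\kappa}$ and $E$ from Lemma~\ref{write} with
$\dot z=\dot x$. Let $\seq{N_\gamma}{\gamma<\kappa}$ be a continuous increasing
chain of elementary submodels of $H(\chi)$ of size $<\kappa$, with
$\gamma\subseteq N_\gamma$ and $\bQ,p,\dot\eta,\dot x,\dot C,h\in N_0$. Shrink
the club $E$ so that $N_\gamma\cap\kappa=\gamma$ for $\gamma\in E$. Choose
$\delta\in S$ such that $A_\delta$ is rich and included in $E$.

Suppose that $\cf(\delta)>\omega$. Then $q_\delta$ forces $\delta\in\dot C$ and
$R(\dot\eta\rest\gamma)\trl\dot x$ for all $\gamma\in A_\delta$. The union of
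the domains of these sequences is $\{\beta:\aleph_{\beta+1}<\delta\}=\delta$.
So $q_\delta$ forces $\dot d_\delta=\dot x\rest\delta$.

Suppose that $\cf(\delta)=\omega$, and write $\gamma_n=\gamma_{\delta,n}$. We
choose $p_n,y_n\in N_{\gamma_n}$ with $p_n\Vdash y_n\trl\dot x$, starting from
$p_0=p$ and $y_0=\la\ra$. Given $p_n$ and $y_n$, pick
$z\in{}^\kappa2\cap N_{\gamma_n}$ with $h(z\rest\sigma)=y_n$, and apply
Lemma~\ref{write} inside $N_{\gamma_n}$ to $p_n$, $\dot x$, $\check z$,
$\dot C$. The resulting club belongs to $N_{\gamma_n}$ and therefore contains
$\gamma_n$. Let $p_{n+1}$ be the condition with index $\gamma_n$ in the
resulting sequence, and let $y_{n+1}$ be the value it gives to
$\dot x\rest\gamma_n$. Both lie in $N_{\gamma_{n+1}}$. Since
$\cf(\gamma_n)>\aleph_\sigma$,
\[
p_{n+1}\Vdash\gamma_n\in\dot C\ \wedge\
h\bigl(R(\dot\eta\rest\gamma_n)\rest\sigma\bigr)=y_n.
\]
An upper bound of the $p_n$ forces $\delta\in\dot C$ and
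$\dot d_\delta=\bigcup_ny_n=\dot x\rest\delta$.
\end{proof}

\begin{remark}
For club Miller and club Laver forcing, \cite[Theorem 1.6(2)]{MS} gives
$\diamondsuit_\kappa(S)$ for every uncountable $\kappa=\kappa^{<\kappa}$ and
every stationary $S$. In these forcings a trunk has club many successors, so
the whole guess at $\delta$ can be coded into the single value $\eta(\delta)$.
That argument is already direct, and we do not repeat it.
\end{remark}

\end{document}
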